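# From Church to Curry: Subtyping, Unannotated Syntax and the Role of Normalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Sterbac proved that the algebraic presentation of type theory with cumulative universes is equivalent to a Russell-style one, in which abstractions carry their domains and cumulativity does not pass under products. We remove both restrictions, and also allow untyped βη-conversion. As in their work, nothing is needed beyond definitional inversion and primitive recursive arithmetic. More generally, for theories of products and universes with inversion, we show that structural subtyping can always be added, and that domains can be erased if and only if the theory is normalising.

**Use of Artificial Intelligence.** This paper was written by an AI system. Its proofs have not been mechanised.

## 1 Introduction

Typed λ-calculus has two traditional notations. Church writes the domain of each abstraction, and Curry omits it. Informal type theory follows Curry. It also uses a function of type $U_1\to U_0$ where one of type $U_0\to U_1$ is expected, and it computes without tracking types. Models, however, are defined for a fully explicit generalised algebraic theory $\mathcal T_{\rm GAT}$.

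Coquand and Sterbac [7] prove $\mathcal T_{\rm GAT}$ equivalent to a Church-style system $\mathcal T_{\rm PTS}$ with Russell universes and judgemental βη-conversion. They use only *definitional inversion*, that is, injectivity and no-confusion of type formers. They leave structural subtyping to future work. They also keep the domain annotations, since their removal calls for normalisation, which they avoid in order to stay in a weak metatheory.

**Related work.** Erasing domains by means of normalisation goes back to Streicher [21], Geuvers [11], and Barthe and Sørensen [3]. Barthe and Coquand [2] showed that erasure fails to reflect β-equality in some non-normalising systems, including Type : Type. Typed and untyped β-conversion always agree in pure type systems [19]. With η, Carneiro et al. [6] expect the untyped presentation of Geuvers and Werner [12] to differ from the judgemental one.

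Felicissimo and Winterhalter [9] treat covariant products with untyped β-conversion. Laurent, Lennon-Bertrand and Maillard [15] relate coercive and subsumptive subtyping for a richer set of type formers, using normalisation. Jiang and Hu [14] mechanise type checking for contravariant cumulativity, and note that the usual set model does not justify it. Our coercions are the usual η-expansions, as in [20]. Proving their coherence through principal typings follows [5, 8].

**Contributions.**

1. Adding covariant or contravariant subtyping of products gives an equivalent system, in every theory with definitional inversion (Theorem 15). Normalisation is not used, and arbitrary constants and equations are allowed.
2. The equivalence of [7] extends to Curry-style syntax with structural subtyping and untyped βη-conversion. This is provable from inversion in primitive recursive arithmetic, PRA (Theorem 24). The reason is that normalisation for $\mathcal T_{\rm PTS}$ is itself provable in PRA, which we show by adapting Luo's quasi-normalisation [16].
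3. In a theory of products and universes with inversion, domains can be erased *if and only if* the theory is normalising (Theorem 31). Our proof confirms the expectation of [6]. It also shows that, with an impredicative universe, the soundness of erasure is unprovable in Zermelo set theory.

**Structure of this paper.** §2 and §3 define the systems, and §4 proves the equivalences. §5 proves normalisation in PRA, and §6 draws the consequences for $\mathcal T_{\rm GAT}$. §7 shows that normalisation is necessary.

## 2 The Annotated Theory and Definitional Inversion

### 2.1 Terms and rules

*Church terms* are generated by variables, constants, $U_n$, $\Pi x{:}A.B$, $\lambda x{:}A.b$ and $f\,a$. *Curry terms* have $\lambda x.b$ instead. The erasure $|t|$ deletes the domains of abstractions, and is the identity on Curry terms. A term is *neutral* if it is a variable or constant applied to zero or more arguments.

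We write $\approx$ for untyped βη-equality of Curry terms. We use three classical facts [1], which are unaffected by the inert constructors $\Pi$ and $U_n$:

- βη-reduction is confluent;
- η-steps can be postponed after β-steps;
- a term that β-reduces to an abstraction reaches one by weak head reduction.

In particular, $\Pi$ and $U$ are injective for $\approx$, and a product, a universe and a neutral term are pairwise inequivalent.

**Definition 1 (Theories).** A *theory* $\mathcal T$ is given by:

- a non-empty initial segment $I\subseteq\mathbb N$ of levels;
- a set $\mathcal A\subseteq I^2$ in which every level occurs as a first component;
- a set $\mathcal R\subseteq I^2$ containing the diagonal;
- a signature of closed constants $k:K$ and closed equations $l=r:E$, well typed in the resulting system.

It is *pure* if the signature is empty.

We write "$A$ type" and "$A=B$" when $A:U_n$, respectively $A=B:U_n$, for some $n$. Contexts are lists of types. In a well-formed context, variables and constants have their declared types, the equations of the signature hold, and $U_m:U_n$ for $(m,n)\in\mathcal A$. The other typing rules are:

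$$\frac{\Gamma\vdash A:U_m\quad \Gamma,x{:}A\vdash B:U_n\quad (m,n)\in\mathcal R}{\Gamma\vdash\Pi x{:}A.B:U_n}\qquad
\frac{\Gamma\vdash f:\Pi x{:}A.B\quad\Gamma\vdash a:A}{\Gamma\vdash f\,a:B[a/x]}$$

$$\frac{\Gamma\vdash A\text{ type}\quad\Gamma,x{:}A\vdash B\text{ type}\quad\Gamma,x{:}A\vdash b:B}{\Gamma\vdash\lambda x{:}A.b:\Pi x{:}A.B}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash A\le B\quad\Gamma\vdash B\text{ type}}{\Gamma\vdash t:B}$$

The last rule is *subsumption*. The judgement $\le$ is the transitive relation generated by $A=B$ and by $U_m\le U_n$ for $m\le n$. Conversion $\Gamma\vdash t=u:A$ is an equivalence relation on the terms of type $A$. It is preserved along $\le$, has congruence rules for products, abstractions and applications, and contains the typed β- and η-rules.

Weakening, substitution, context conversion and validity (the components of a derivable judgement are well formed) hold by the usual inductions. The same is true for the presentations of §3, and we use these properties silently.

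The system $\mathcal T_{\rm PTS}$ of [7] is the pure theory with $I=\mathbb N$, $\mathcal A=\{(m,n)\mid m<n\}$ and $\mathcal R$ the diagonal. Its primitive type judgements agree with our abbreviations, by induction and cumulativity. Other choices give impredicative universes or Type : Type. Signatures can describe inductive types and fixed point operators.

### 2.2 Injectivity and no-confusion

**Definition 2.** A theory *has inversion* if, in every context:

- $\Pi x{:}A.B=\Pi x{:}A'.B'$ implies $A=A'$ and $x{:}A\vdash B=B'$;
- $U_m=U_n$ implies $m=n$;
- no product is convertible to a universe.

It is *normalising* if the erasure of every typable term has a β-normal form.

**Theorem 3 (Coquand and Sterbac [7, §§2.2, 4]).** *$\mathcal T_{\rm PTS}$ has inversion, and its syntactic category with families is isomorphic to that of $\mathcal T_{\rm GAT}$.*

Write $A\sqsubseteq B$ if either $A=B$, or $A=U_m$ and $B=U_n$ with $m\le n$.

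**Lemma 4.** *Suppose that $\mathcal T$ has inversion.*

1. *The relations $\le$ and $\sqsubseteq$ coincide. A type is never an abstraction, and a product or universe is never applied.*
2. *Two product types of the same neutral term are convertible.*
3. *If $t:A$ and $|t|\to_\beta^*M$, then $t=t':A$ for some $t'$ with $|t'|=M$.*

*Proof.* (1) Injectivity of universes makes $\sqsubseteq$ transitive. So every typing $t:B$ comes from the rule for the outer constructor of $t$, with a conclusion $t:A$ where $A\sqsubseteq B$. The rest follows by no-confusion.

(2) By induction, a typable neutral term has a least type for $\sqsubseteq$. Indeed, if $e\,a$ is typable, the least type of $e$ is convertible to some $\Pi x{:}A.B$, and so is every product type of $e$. By injectivity, $B[a/x]$ is a least type of $e\,a$.

(3) A redex of $|t|$ comes from a subterm $(\lambda x{:}D.b)\,a$ of $t$. By (1) we have $x{:}D\vdash b:E$ and $a:D'$, with $\Pi x{:}D.E=\Pi x{:}D'.E'$. Injectivity allows the β-rule to be applied, and congruence concludes. ∎

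## 3 A Larger Zoo of Syntaxes

### 3.1 Implicit presentations

**Definition 5 (Presentations).** A theory has six *presentations*, obtained by two choices. The *style* is Church or Curry; in Curry style, all terms in the rules and the signature are erased. The *variance* is invariant, covariant or contravariant. The invariant presentations add no rule. The contravariant ones add

$$\frac{\Gamma\vdash A'\le A\qquad\Gamma,x{:}A\vdash B\text{ type}\qquad\Gamma,x{:}A'\vdash B\le B'}{\Gamma\vdash\Pi x{:}A.B\le\Pi x{:}A'.B'}$$

and the covariant ones add this rule with first premise $A'=A$.

**Definition 6 (Untyped variants).** For a given variance, $M\preceq M'$ is defined inductively on Curry terms by three clauses:

- $M\approx M'$;
- $M\approx U_m$ and $M'\approx U_n$ with $m\le n$;
- $M\approx\Pi x{:}A.B$ and $M'\approx\Pi x{:}A'.B'$ with $A'\preceq A$ and $B\preceq B'$.

The last clause requires $A'\approx A$ in the covariant case, and is absent in the invariant case.

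The *untyped variant* of a presentation of a pure theory has no conversion or subtyping judgement. Subsumption uses the premise $|A|\preceq|B|$, and two terms of a type are identified when their erasures are related by $\approx$.

The relation $\preceq$ is transitive, by confluence and induction on the sum of the heights. Hence, in a presentation of a pure theory, conversion erases to $\approx$ and subtyping erases to $\preceq$.

### 3.2 Forgetful maps

Fix a presentation $\mathcal S$ of $\mathcal T$. Let $t^\circ$ be $t$ in Church style and $|t|$ in Curry style. This map sends derivations of $\mathcal T$ to derivations of $\mathcal S$.

**Definition 7.** $\mathcal S$ is *equivalent* to $\mathcal T$ if, whenever $\Gamma\vdash A$ type in $\mathcal T$, the map $(\cdot)^\circ$ is a bijection modulo conversion from the terms of type $A$ in $\Gamma$ to the terms of type $A^\circ$ in $\Gamma^\circ$.

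Letting $A$ range over the universes gives a bijection on types. Induction on length then gives bijections on contexts and substitutions. So an equivalence is an isomorphism of syntactic categories with families, preserving products and universes.

**Example 8.** With contravariance we have $f:U_1\to U_0\vdash f:U_0\to U_1$. This judgement is not derivable in $\mathcal T_{\rm PTS}$. The term $f$ lifts to $\lambda x{:}U_0.f\,x$, so lifts exist only up to η.

## 4 The Equivalences

Throughout this section, $\mathcal T$ has inversion and $\mathcal S$ is one of its presentations. Judgements are those of $\mathcal T$ unless stated otherwise.

### 4.1 Coercions and elaboration

**Definition 9 (Coercions).** We define $\Gamma\vdash c:A\rightsquigarrow B$, for terms $c:A\to B$ taken up to conversion, by two clauses.

- If $A\sqsubseteq B$, the identity is a coercion of height $0$.
- Let $A=\Pi x{:}A_1.A_2$ and $B=\Pi x{:}B_1.B_2$. If $c_1:B_1\rightsquigarrow A_1$ and $x{:}B_1\vdash c_2:A_2[c_1x/x]\rightsquigarrow B_2$, then
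$$(c_1,c_2):=\lambda f{:}A.\lambda x{:}B_1.\,c_2\,(f\,(c_1\,x))$$
is a coercion. Its height is one more than the larger of the two heights.

The second clause requires $B_1=A_1$ and $c_1$ the identity if $\mathcal S$ is covariant. It is absent if $\mathcal S$ is invariant.

Weakening, substitution, and conversion of contexts and types preserve coercions and their heights.

**Lemma 10.** *Let $c:A\rightsquigarrow B$.*

1. *If one of $A,B$ is convertible to a universe, then $A\sqsubseteq B$ and $c$ is the identity. If one is convertible to a product, then both are, and $c=(c_1,c_2)$ for any choice of these products. The $c_i$ have smaller height than $c$, or all three have height $0$.*
2. *Every coercion $A\rightsquigarrow B$ is convertible to $c$.*
3. *If $d:B\rightsquigarrow C$, then $d\circ c:A\rightsquigarrow C$.*
4. *In $\mathcal S$, we have $A^\circ\le B^\circ$, and $c^\circ t=t:B^\circ$ for all $t:A^\circ$.*
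5. *If $u:A$, then $c\,u$ is convertible to a term whose erasure η-reduces to $|u|$.*

*Proof.* (1) follows from inversion. At height $0$, the η-rule gives $\mathrm{id}=(\mathrm{id},\mathrm{id})$.

For (2) and (3), use induction on the sum of the two heights. If it is $0$, both coercions are identities, and $\sqsubseteq$ is transitive. Otherwise all the types are products, and we decompose both coercions by (1). In (2), the first components agree by induction. The second components then have convertible sources, so they agree too. In (3), the β-rule gives
$$(d_1,d_2)\circ(c_1,c_2)=(c_1\circ d_1,\ d_2\circ c_2[d_1x/x]),$$
and both components are coercions by induction.

For (4), use induction on $c$, working in $\mathcal S$ and omitting $(\cdot)^\circ$. The identity case is immediate. For $(c_1,c_2)$ we have $B_1\le A_1$ and $x{:}B_1\vdash c_1x=x:A_1$. Thus $A_2=A_2[c_1x/x]\le B_2$ over $x{:}B_1$, and so $A\le B$. Moreover $c_2(t(c_1x))=t\,x:B_2$, and the η-rule at $B$ gives $c\,t=t$.

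For (5), apply the induction hypothesis to $c_1x$ and then to $c_2$. The erasure of the resulting term η-reduces to $\lambda x.|u|\,x$, and hence to $|u|$. ∎

**Definition 11 (Elaboration).** Let $\Gamma$ be a context of $\mathcal T$ and $t$ a raw term of $\mathcal S$. We define $\Gamma\vdash t\mapsto t':A'$ inductively, and write $A\mapsto A'$ when $A\mapsto A':U_n$ for some $n$.

- (E1) Variables, constants and universes elaborate to themselves, at the types given by their typing rules.
- (E2) If $A\mapsto A':U_m$ and $x{:}A'\vdash B\mapsto B':U_n$ with $(m,n)\in\mathcal R$, then $\Pi x{:}A.B\mapsto\Pi x{:}A'.B':U_n$.
- (E3) If $A\mapsto A'$ and $x{:}A'\vdash b\mapsto b':B'$, then $\lambda x{:}A.b\mapsto\lambda x{:}A'.b':\Pi x{:}A'.B'$. In Curry style the source is $\lambda x.b$, and $A'$ is any type.
- (E4) If $f\mapsto f':\Pi x{:}A'.B'$ and $a\mapsto a':A'$, then $f\,a\mapsto f'a':B'[a'/x]$.
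- (E5) If $t\mapsto t':A'$, $c:A'\rightsquigarrow B'$ and $c\,t'=t'':B'$, then $t\mapsto t'':B'$.

**Lemma 12.**

1. *If $t:A$, then $t^\circ\mapsto t:A$.*
2. *Elaboration is stable under weakening and context conversion. If $x{:}A'\vdash b\mapsto b':B'$ and $a\mapsto a':A'$, then $b[a/x]\mapsto b'[a'/x]:B'[a'/x]$.*
3. *If $\Gamma\vdash t\mapsto t':A'$, then $t':A'$, and $\Gamma^\circ\vdash t'^\circ=t:A'^\circ$ in $\mathcal S$.*
4. *If $t\mapsto t':A'$, then $t'=t'':A'$ for some $t''$ with $|t''|\to_\eta^*|t|$.*

*Proof.* Each item is an induction on the given derivation; for substitution we allow further declarations after $x$. In (3) and (4), rules (E1)–(E4) are handled by reflexivity and congruence. Rule (E5) is handled by Lemma 10(4) and (5) respectively. ∎

Call elaboration *coherent* if $t\mapsto t_0:A$ and $t\mapsto t_1:A$ always imply $t_0=t_1:A$.

**Proposition 13.** *If elaboration is coherent, then $\mathcal S$ is equivalent to $\mathcal T$.*

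*Proof.* Two elaborations of a type are convertible, since (E5) raises them to a common universe. We may therefore exchange them freely. In particular, an elaboration of $U_n$ may be taken to be $U_n$. An elaboration of $\Pi x{:}A.B$ may be taken to be $\Pi x{:}A'.B'$, with $A\mapsto A'$ and $B\mapsto B'$.

Say that $\Gamma'$ *lifts* $\Gamma$ if each type of $\Gamma$ elaborates to the corresponding type of $\Gamma'$. We prove the following by induction on derivations of $\mathcal S$, in every lift $\Gamma'$ of $\Gamma$:

- (a) if $\Gamma\vdash t:A$, there are $A\mapsto A'$ and $t\mapsto t':A'$;
- (b) if $\Gamma\vdash t=u:A$, there are $A\mapsto A'$ and a common elaboration of $t$ and $u$ at $A'$;
- (c) if $\Gamma\vdash A\le B$, there are $A\mapsto A'$, $B\mapsto B'$ and a coercion $A'\rightsquigarrow B'$.

*Typing and congruence rules.* Apply the matching rule (E1)–(E4), extending $\Gamma'$ by the elaborated domain under a binder. The type of an application elaborates by Lemma 12(2). Subsumption, for typing or conversion, follows from (c) and (E5). The rules of the signature follow from Lemma 12(1) and (E5).

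*Equivalence rules.* Reflexivity is (a), and symmetry is trivial. For transitivity, the two elaborations of the middle term are convertible by coherence, and (E5) concludes.

*β-rule.* We obtain $a\mapsto a':A'$ and then $x{:}A'\vdash b\mapsto b':B'$. The two sides elaborate to $(\lambda x{:}A'.b')\,a'$ and $b'[a'/x]$, which are convertible.

*η-rule.* From $f\mapsto f':\Pi x{:}A'.B'$, the expansion of $f$ elaborates to $\lambda x{:}A'.f'x$, which is convertible to $f'$.

*Subtyping.* The generators give identity coercions, and transitivity follows from Lemma 10(3). Consider the product rule with conclusion $\Pi x{:}A_1.A_2\le\Pi x{:}B_1.B_2$. Its three premises give
$$c_1:B_1'\rightsquigarrow A_1',\qquad x{:}A_1'\vdash A_2\mapsto A_2',\qquad x{:}B_1'\vdash c_2:A_2''\rightsquigarrow B_2',$$
where $A_2\mapsto A_2''$ over $x{:}B_1'$. In that context $x\mapsto c_1x:A_1'$, so $A_2\mapsto A_2'[c_1x/x]$ by Lemma 12(2). Coherence gives $A_2''=A_2'[c_1x/x]$, and $(c_1,c_2)$ is the required coercion.

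This completes the induction. Now let $\Gamma\vdash A$ type in $\mathcal T$. By Lemma 12(1), $\Gamma$ lifts $\Gamma^\circ$ and $A^\circ\mapsto A$. Surjectivity follows from (a) and Lemma 12(3). For injectivity, suppose $t^\circ=u^\circ:A^\circ$. By coherence, the common elaboration given by (b) is convertible to both $t$ and $u$. ∎

### 4.2 Structural subtyping (Church style)

**Lemma 14 (Principal elaborations).** *Let $\mathcal S$ be in Church style, and covariant or contravariant. If $t$ has an elaboration in $\Gamma$, it has one, $t\mapsto t_0:T_0$, such that every elaboration $t\mapsto t':T'$ satisfies $t'=c\,t_0:T'$ for some $c:T_0\rightsquigarrow T'$.*

*Proof.* By induction on $t$. Since coercions compose, it suffices to factor the elaborations that do not end with (E5). Variables and constants are immediate. For a universe, choose its least possible level.

*Product.* Let $t=\Pi x{:}A.B$, and let $A_0$ be principal for $A$. By Lemma 10(1), every $A\mapsto A':U_m$ satisfies $A'=A_0:U_m$. So we may elaborate $B$ over $x{:}A_0$, and the same argument applies to its principal elaboration $B_0$. Every instance of (E2) for $t$ thus gives a term convertible to $\Pi x{:}A_0.B_0$ at its type $U_n$. Choose the least $n$ that occurs.

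*Abstraction.* Let $t=\lambda x{:}A.b$. Take $A_0$ as before, and $b_0:B_0$ principal over $x{:}A_0$. Put $t_0=\lambda x{:}A_0.b_0$. Up to conversion, every instance of (E3) gives $\lambda x{:}A_0.c\,b_0$ for a coercion $c$. This is $(\mathrm{id},c)\,t_0$.

*Application.* Let $t=f\,a$, with principal elaborations $f_0$ and $a_0:A_0$. Consider any instance of (E4), with $f':\Pi x{:}A'.B'$ and $a':A'$. By Lemma 10(1), the type of $f_0$ is convertible to a product $\Pi x{:}D.E$, which we fix. We have $f'=(c_1,c_2)f_0$ and $a'=d\,a_0$ for some coercions.

The composite $e=c_1\circ d:A_0\rightsquigarrow D$ is independent of the instance, by Lemma 10(2). Put $t_0=f_0\,(e\,a_0)$. Then $f'a'=c_2[a'/x]\,t_0$, and $c_2[a'/x]$ is a coercion from $E[e\,a_0/x]$ to $B'[a'/x]$. ∎

**Theorem 15.** *A theory with inversion is equivalent to each of its Church presentations.*

*Proof.* The invariant presentation is $\mathcal T$ itself. For the other two, Lemmas 14 and 10(2) give coherence, and Proposition 13 applies. ∎

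### 4.3 Unannotated abstractions (Curry style)

The term $\lambda x.x$ has no principal elaboration, so here we compare normal forms instead.

**Lemma 16.** *Suppose that $\mathcal T$ is also normalising. If $t:A$, $u:A$ and $|t|\approx|u|$, then $t=u:A$.*

*Proof.* By Lemma 4(3), we may assume that $|t|$ and $|u|$ are β-normal. For such terms, with $|t|\approx|u|$ and $t:A$, we prove $t=u:A$ under either hypothesis:

- (i) $u$ is typable, and neither term is an abstraction;
- (ii) $u:A$.

The induction is on the total size of the erasures, where an abstraction node counts $3$ and other nodes count $1$. At each size we prove (i) first.

(i) By confluence, the two terms have the same outer constructor and $\approx$-related components. Variables, constants and universes are immediate. The components of products are types, hence not abstractions. So (i) equates them at the universes used to type $t$, and congruence concludes.

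Now let $t=f\,a$ and $u=f'a'$, typed using $f:\Pi x{:}D.E$ and $f':\Pi x{:}D'.E'$. Both functions are neutral, so (i) gives $f=f':\Pi x{:}D.E$. By Lemma 4(2) and injectivity, $D=D'$. Then (ii) gives $a=a':D$, and congruence concludes.

(ii) By (i) and symmetry, we may assume $t=\lambda x{:}D.b$. Then $A=\Pi x{:}D.E$ with $x{:}D\vdash b:E$. Let $b'$ be the body of $u$ if $u$ is an abstraction, and $u\,x$ otherwise. By injectivity or by η, we have $x{:}D\vdash b':E$ and $u=\lambda x{:}D.b':A$. The erasures of $b$ and $b'$ are normal, $\approx$-related and of smaller total size. Hence $b=b':E$. ∎

**Theorem 17.** *A normalising theory with inversion is equivalent to all six of its presentations.*

*Proof.* Lemmas 12(4) and 16 give coherence, and Proposition 13 applies. ∎

### 4.4 Untyped conversion

**Theorem 18.** *Let $\mathcal T$ be pure and normalising, with inversion. In each presentation $\mathcal S$:*

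1. *terms $t,u$ of the same type are convertible if and only if $|t|\approx|u|$;*
2. *types $A,B$ satisfy $A\le B$ if and only if $|A|\preceq|B|$.*

*Hence $\mathcal S$ and its untyped variant have the same typing judgements and identify the same terms.*

*Proof.* The forward implications were noted in §3.1. For the converse of (1), lift the context, the type and both terms to $\mathcal T$ by Theorem 17. This preserves erasures up to $\approx$, so Lemma 16 applies.

For the converse of (2), use induction on $\preceq$. The first two clauses follow from (1). For the third, observe that a type whose erasure is $\approx$ to a product is convertible to a product. Indeed, lift it to $\mathcal T$ and normalise its erasure. The result is not an abstraction, so it is a product by confluence.

We may thus write $A=\Pi x{:}A_1.A_2$ and $B=\Pi x{:}B_1.B_2$. By induction $B_1\le A_1$; in the covariant case, (1) gives $B_1=A_1$. So $A_2$ is a type over $x{:}B_1$, where induction gives $A_2\le B_2$. The product rule concludes.

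The last assertion follows by induction on typing derivations. ∎

## 5 Normalisation in Primitive Recursive Arithmetic

We now show that $\mathcal T_{\rm PTS}$ is normalising, without reducibility predicates and without inversion. Redexes are removed one universe level at a time, from the top, as in Luo [16]. Within a level we use Turing's argument for simple types [10].

In this section all terms are Curry terms, and $\preceq$ is the invariant relation. Fix $N\in\mathbb N$. We use an auxiliary system whose contexts and types need only be well scoped. Its rules are:

- the variable rule and $U_n:U_{n+1}$;
- the product and application rules of $\mathcal T_{\rm PTS}$;
- subsumption along $\preceq$, with no formation premise;
- the abstraction rule
$$\frac{\Gamma,x{:}A\vdash b:B\qquad[\,\Gamma\vdash\Pi x{:}A.B:U_N\,]}{\Gamma\vdash\lambda x.b:\Pi x{:}A.B}.$$

Every typing derivation of $\mathcal T_{\rm PTS}$ erases to one in this system, for $N$ large enough. Weakening, substitution and replacement of declared types by $\approx$-related ones are direct inductions. Since $\Pi$ is injective for $\approx$, β-reduction preserves typing.

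### 5.1 Levels and degrees

A *class* assigns a set of terms to each context. We omit the context, which is extended by $x{:}A$ when we speak of the codomain of $\Pi x{:}A.B$. Let $L_n$ be the class of terms $\approx$-related to a term of type $U_n$, and let $L_{-1}=\emptyset$.

**Lemma 19.** *If $\Pi x{:}A.B\in L_n$, then $A,B\in L_n$. Moreover $U_n\notin L_n$.*

*Proof.* Let $T:U_n$ with $T\approx H$, where $H$ is a product or a universe. By confluence and postponement, $T\to_\beta^*T'\to_\eta^*H'$ for some reduct $H'$ of $H$. Since $T':U_n$, it is not an abstraction. So it has the outer constructor of $H$, with $\approx$-related components. Inspecting its typing gives both claims. ∎

Call a class $D\subseteq L_n$ *$n$-stable* if it is closed under:

- weakening, and $\approx$ in both the term and the context;
- taking the domain and codomain of a product;
- substituting a term $a:C$ for a variable of type $C\in L_n$.

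For such a class,
$$\Pi x{:}A.B\in D\ \text{ and }\ a:A\quad\text{imply}\quad B[a/x]\in D.\tag{$*$}$$
By Lemma 19, $L_n$ is $n$-stable.

For neutral $e$, define $e\triangleright A$ using only the variable rule, the application rule (from $e\triangleright\Pi x{:}A.B$ and $a:A$), and $\approx$ on types. Three facts follow by induction:

- $e\triangleright A$ implies $e:A$;
- $e:T$ implies $e\triangleright A$ for some $A\preceq T$;
- if $e\triangleright A$ and the head variable of $e$ has its type in an $n$-stable class, then $A$ is in that class.

Define $D_{n,0}=L_{n-1}$. Let $D_{n,k+1}$ consist of $D_{n,k}$ and of all terms $\approx$-related to one of the following:

- a universe $U_m$ with $m<n$;
- a neutral term $e$ with $e\triangleright U_n$;
- a product $\Pi x{:}A.B$ with $A,B\in D_{n,k}$.

**Lemma 20.** *Each $D_{n,k}$ is $n$-stable. If $\Pi x{:}A.B\in D_{n,k+1}$, then $A,B\in D_{n,k}$.*

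*Proof.* By induction on $k$, using confluence and Lemma 19. The only delicate case is substitution in a neutral term $e\triangleright U_n$. Since $U_n\notin L_n$, the type of its head variable is not in $L_n$. So the head is not the substituted variable, and $e\triangleright U_n$ is preserved. ∎

### 5.2 Removing redexes

A derivation is *$D$-bounded* if, in each application rule outside the bracketed premises, the function is neutral or its type $\Pi x{:}A.B$ lies in $D$.

**Lemma 21.** *If $t:T$ has a $D_{n,k+1}$-bounded derivation, then $t\to_\beta^*t'$ for some $t':T$ with a $D_{n,k}$-bounded derivation.*

*Proof.* Write $D=D_{n,k}$. First, substituting a $D$-bounded derivation of $a:A$ for $x{:}A$ preserves $D$-boundedness when $A\in D$. Indeed, types in $D$ remain in $D$ by stability. A neutral function stays neutral unless its head is $x$, and in that case its product type is already in $D$.

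Now use induction on the derivation. Only an application $f\,a$, with $f:\Pi x{:}A.B$, needs attention. Reduce $f$ and $a$ to $f'$ and $a'$ by induction. If $f'$ is neutral, take $f'a'$. Otherwise $f$ was not neutral, so $\Pi x{:}A.B\in D_{n,k+1}$ and $A\in D$. There are two cases.

- If $f'=\lambda x.b$, take $b[a'/x]$, which has a $D$-bounded derivation by the first paragraph.
- If $f'=g\,c$, then $g$ is not neutral, so its type is in $D$. By $(*)$, $\Pi x{:}A.B\in D$, and we take $f'a'$. ∎

**Lemma 22.** *If $A:U_n$ has an $L_n$-bounded derivation, then $A\in D_{n,k}$, where $k$ is the size of $A$.*

*Proof.* By induction on $A$, which is not an abstraction. Universes and products are immediate. If $A$ is neutral, then $A\triangleright U_m$ for some $m\le n$, so $A\in D_{n,1}$.

Otherwise $A=g\,c$ with $g$ not neutral. By $(*)$, the application rule gives $A$ a type in $L_n$. This type is $\approx U_m$ for some $m\le n$, and $m\ne n$ by Lemma 19. Hence $A\in L_{n-1}$. ∎

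**Theorem 23.** *PRA proves that $\mathcal T_{\rm PTS}$ is normalising.*

*Proof.* Let $R(n)$ state that every $t:T$ of the auxiliary system β-reduces to some $t':T$ with an $L_n$-bounded derivation. We prove it for $n=N,\dots,-1$.

For $R(N)$, a non-neutral function has the form $(\lambda x.b)\,a_1\cdots a_r$. Its type is in $L_N$, by the bracketed premise and $(*)$. So every derivation is $L_N$-bounded.

Assume $R(n)$ with $n\ge0$, and apply it to $t$. Each non-neutral function in the resulting derivation, outside brackets, has a type $\approx$-related to some $A:U_n$. Apply $R(n)$ to each of these finitely many $A$, and then Lemma 22. The derivation is thus $D_{n,k}$-bounded for some $k$. Applying Lemma 21 $k$ times gives $R(n-1)$.

An $L_{-1}$-bounded derivation types a β-normal term, so $R(-1)$ gives normalisation.

It remains to bound the construction. Each use of $\approx$, and each membership in a class, has a finite witness, which we count as part of the derivation. Lemmas 19–22 are primitive recursive transformations of such data, uniformly in $N$, $n$ and $k$.

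Let $F_n(s)$ bound the output of $R(n)$ on inputs of size at most $s$, where $s\ge N$. The calls to $R(n)$ above are nested only twice. So there is one increasing primitive recursive function $g$ for which we may take
$$F_N=g,\qquad F_{n-1}=g\circ F_n\circ F_n.$$
Thus $F_n$ is $g$ iterated $2^{N-n+1}-1$ times, which is primitive recursive in all its arguments. With this bound, $R(n)$ is a $\Pi_1$ statement. Finally, $\Pi_1$-induction is equivalent to $\Sigma_1$-induction, which is conservative over PRA for $\Pi_2$ statements [18]. ∎

## 6 Semantics and Initiality for Unannotated Syntax

**Theorem 24.** *The six presentations of $\mathcal T_{\rm PTS}$, and their six untyped variants, all have syntactic categories with families isomorphic to that of $\mathcal T_{\rm GAT}$. Their equivalence with $\mathcal T_{\rm PTS}$ is provable in PRA from inversion, given as an operation on derivations.*

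*Proof.* Combine Theorems 3, 17, 18 and 23. For the second assertion, each construction in §4 is a recursion on a derivation, a term, a sum of heights or a pair of normal forms. Its number of recursive calls is bounded in advance by a primitive recursive function of that input. The work at each call is primitive recursive in inversion and the earlier constructions. So the constructions, and the checks that their outputs are derivations, can be carried out in PRA. ∎

**Corollary 25.** *Each of these twelve systems presents the initial model of $\mathcal T_{\rm GAT}$. In every model, its judgements have denotations that are independent of their derivations and respect conversion.*

In particular, contravariant cumulativity can be interpreted in sets. Subtyping then denotes the coercions of Definition 9, which restrict functions to smaller domains.

## 7 Normalisation Is Necessary

Let $\mathcal T$ be any pure theory; we do not assume inversion. Say that erasure is *faithful* if two terms of the same type with the same erasure are always convertible.

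From a typable term without a normal form, we construct a counterexample to faithfulness. It consists of two annotations of one diverging function, applied to $\lambda y{:}X_0.y$ and $\lambda y{:}X_1.y$ respectively. The argument is never consumed, so its annotation never disappears.

### 7.1 A confluent calculus of labels

We first need a way to prove non-convertibility in the presence of η. Identify all universes with a single $U$. *Labelled terms* are Curry terms whose abstractions $\lambda x^\alpha.b$ carry an $\approx$-class $\alpha$ of Curry terms. Substituting $a$ for $x$ acts on labels by $\alpha\mapsto\alpha[|a|/x]$. We say that $x$ is *not free* in a class or a labelled term if substituting $U$ for $x$ leaves it unchanged. With this convention, β- and η-reduction are defined as usual.

The *labelling* of a Church term replaces each domain $A$ of an abstraction by the class of $|A|$.

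**Lemma 26.** *If $\Gamma\vdash t=u:A$ in $\mathcal T$, the labellings of $t$ and $u$ have a common βη-reduct.*

*Proof.* Assign classes as types to labelled terms by the following rules:

- a variable has its declared class, and $U:U$;
- $\Pi x{:}A.B:U$ if $A:U$ and $x{:}|A|\vdash B:U$;
- $\lambda x^\alpha.b:\Pi x{:}\alpha.\gamma$ if $x{:}\alpha\vdash b:\gamma$;
- $f\,a:\gamma[|a|/x]$ if $f:\Pi x{:}\alpha.\gamma$ and $a:\alpha$.

Since $\Pi$ is injective on classes, the substitution lemma shows that β-reduction preserves types. If a variable is free neither in a term nor in the later declarations, then it is not free in the type and can be dropped from the context, by induction on the term. Hence η-reduction also preserves types.

We claim that βη-reduction is confluent on typable labelled terms. Reducing $a$ does not change a label $\alpha[|a|/x]$. So the usual parallel reduction proof shows that β is confluent, and η is strongly confluent as usual.

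Suppose that $M\to_\beta M_1$ and $M\to_\eta M_2$. Then there is $M_3$ with $M_1\to_\eta^*M_3$, which $M_2$ reaches in at most one β-step. This is immediate unless the redexes overlap, and there are two overlaps:

- The term $(\lambda x^\alpha.f\,x)\,a$ gives $f\,a$ both ways.
- Nederpelt's term $\lambda x^\alpha.(\lambda y^\gamma.b)\,x$ gives $\lambda x^\alpha.b[x/y]$ and $\lambda y^\gamma.b$. These are equal, because typing forces $\alpha=\gamma$.

So β and η commute, and the Hindley–Rosen lemma [1] proves the claim.

By induction on derivations of $\mathcal T$, the labelling of $t:A$ has type $|A|$, and the two sides of a conversion at $A$ have this type and a common reduct. Transitivity uses the claim. ∎

### 7.2 One evaluator with two typings

Fix a derivation of $\Gamma\vdash t:T$, and a level $N$ bounding its levels. We work over the context
$$\Theta=(o:U_0,\ \star:o,\ X_0:U_0,\ X_1:U_0,\ \omega:\Pi X{:}U_N.X).$$
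For $i\in\{0,1\}$, put
$$z_i=\lambda y{:}X_i.y,\qquad W_i=(X_i\to X_i)\to o,\qquad w_i=\lambda z{:}X_i\to X_i.\,\star.$$

Types occur as arguments, where erasure does not remove them. To hide the index $i$, we always pass the versions for both indices. As in parametricity translations [4], each variable $x$ becomes a triple $\vec x=x^0x^1x^2$.

For $j\in\{0,1,2\}$ and $i\in\{0,1\}$, define the following, where $\vec a=a^0a^1a^2$ and $G_i(A)=(A^i\to W_i)\to W_i\to W_i$:

$$\begin{aligned}
(f\,a)^j&=f^j\,\vec a, & (\lambda x{:}A.b)^j&=\lambda\vec x{:}A^2.\,b^j,\\
U_n^2&=U_n, & (\Pi x{:}A.B)^2&=\Pi\vec x{:}A^2.\,B^2,\\
U_n^i&=o, & (\Pi x{:}A.B)^i&=\Pi\vec x{:}A^2.\,G_i(A)\to G_i(B).
\end{aligned}$$

For a context $\Delta$, let $\Delta^+$ extend $\Theta$ by $\vec x:A^2$ for each $x{:}A$ in $\Delta$.

**Lemma 27.** *If $\Delta\vdash a:A$, then $\Delta^+\vdash a^j:A^2$ for each $j$, and likewise for conversions. If $\Delta\vdash A\le B$, then $A^2\le B^2$ and $A^i=B^i$ in $\Delta^+$.*

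*Proof.* By induction on derivations, using $(b[a/x])^j=b^j[\vec a/\vec x]$. Note that $o$ and $W_i$ belong to every universe. So in a product rule $(m,n)$, the types $A^2$ and $G_i(A)$ lie in $U_m$, while $B^2$ and $G_i(B)$ lie in $U_n$. Repeating the same rule forms the translated products. Each β- or η-step becomes three such steps. The other rules are immediate. ∎

We next define a Curry term $\langle a\rangle$, which evaluates $a$ in continuation-passing style and visits all its subterms. It takes two continuations: $s$ is used if the result is an abstraction, and $r$ otherwise. Give each variable $x$ a further copy $\hat x$, and put
$$\mathsf{ne}=\lambda s\,r.\,r,\qquad M;Q=M\,(\lambda\_.Q)\,Q,\qquad\langle b\rangle_{x:A}=\langle b\rangle[\omega\,|A^2|/\vec x,\ \mathsf{ne}/\hat x].$$
Sequencing associates to the right, and $\omega\,|A^2|$ is substituted for all three variables of $\vec x$. Define

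$$\begin{aligned}
\langle x\rangle&=\hat x,\qquad\qquad\langle U_n\rangle=\mathsf{ne},\\
\langle\Pi x{:}A.B\rangle&=\lambda s\,r.\ \langle A\rangle;\langle B\rangle_{x:A};r,\\
\langle\lambda x{:}A.b\rangle&=\lambda s\,r.\ \langle A\rangle;\langle b\rangle_{x:A};s\,(\lambda\vec x\,\hat x.\langle b\rangle),\\
\langle f\,a\rangle&=\lambda s\,r.\ \langle a\rangle;\langle f\rangle\,(\lambda h.\,h\,|\vec a|\,\langle a\rangle\,s\,r)\,r.
\end{aligned}$$

These terms do not depend on a choice of $i$. By induction on $b$,
$$\langle b[a/x]\rangle=\langle b\rangle[\,|\vec a|/\vec x,\ \langle a\rangle/\hat x\,].\tag{$**$}$$

**Lemma 28.** *For each $i$, the term $\langle t\rangle$ is the erasure of a term of type $G_i(T)$, in the context $\Gamma^+$ extended by $\hat x:G_i(A)$ for each $x{:}A$ in $\Gamma$.*

*Proof.* By induction on the typing derivation. For every type $S$, the term $\mathsf{ne}$ can be annotated at $(S\to W_i)\to W_i\to W_i$. If $M$ has a type of this form and $Q:W_i$, then $M;Q$ can be annotated at $W_i$. Every domain $A$ in the derivation satisfies $A^2:U_N$, so $\omega A^2:A^2$. These remarks settle universes and products, and variables are immediate.

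For an abstraction, annotate $\lambda\vec x\,\hat x.\langle b\rangle$ with $\vec x:A^2$ and $\hat x:G_i(A)$. Its type is then $(\Pi x{:}A.B)^i$, as $s$ requires.

For an application, give $h$ that same type. By Lemma 27, applying $h$ to $\vec a$ and to the annotated $\langle a\rangle$ gives a term of type $G_i(B[a/x])$.

For subsumption, Lemma 27 gives $G_i(A)=G_i(B)$. ∎

Call a substitution $\rho$ of Curry terms *generic* for $a$ if $\rho(\hat x)=\mathsf{ne}$ for every free variable $x$ of $a$.

**Lemma 29.** *Let $a$ be a raw Church term, $\rho$ generic for $a$, and $s,r$ Curry terms. Suppose that the weak head reduction of $\langle a\rangle\rho\;s\;r$ terminates. Then $a$ has a β-normal form, and one of the following holds:*

1. *that normal form is not an abstraction, and the reduction passes through $r$;*
2. *$a\to_\beta^*\lambda x{:}A.b$, and the reduction passes through $s\,((\lambda\vec x\,\hat x.\langle b\rangle)\rho)$.*

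*Proof.* By induction on the length of the reduction. Variables and universes satisfy (1). In the other cases, the first two steps consume $s$ and $r$, so the induction hypothesis applies to every later term. It shows that whenever the reduction reaches $\langle c\rangle\rho';Q$, with $\rho'$ generic for $c$, the term $c$ has a normal form and the reduction goes on to $Q$.

Applying this twice gives (1) for a product and (2) for an abstraction.

For $a=f\,c$, it shows that $c$ has a normal form and that the reduction reaches $\langle f\rangle\rho\,(\lambda h.\cdots)\,r$. Apply the induction hypothesis to $f$. In case (1), the normal form of $f$ applied to that of $c$ is normal, and we reach $r$. In case (2), we have $a\to_\beta^*b[c/x]$. By $(**)$ the reduction reaches $\langle b[c/x]\rangle\rho\;s\;r$, and the induction hypothesis concludes. ∎

### 7.3 The characterisation

**Proposition 30.** *In a pure theory with faithful erasure, every typable term has a β-normal form.*

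*Proof.* Suppose that $\Gamma\vdash t:T$ has none. Take the two terms of Lemma 28, and substitute annotated copies of $\mathsf{ne}$ for the variables $\hat x$. This gives $\Gamma^+\vdash g_i:G_i(T)$ with $|g_0|=|g_1|=\langle t\rangle\rho$, for a generic $\rho$. Put
$$e_i=g_i\,(\lambda\_{:}T^i.\,w_i)\,w_i\ :\ W_i,\qquad u_i=e_i\,z_i\ :\ o.$$
The terms $u_0$ and $u_1$ have the same context, type and erasure.

By Lemma 29, $|e_i|$ has no weak head normal form. So it does not β-reduce to an abstraction. By postponement, it does not βη-reduce to one either. Every reduct of the labelling of $u_i$ is therefore an application whose argument is $\lambda y^{X_i}.y$. Since $X_0\not\approx X_1$, the two labellings have no common reduct. By Lemma 26, $u_0$ and $u_1$ are not convertible. ∎

**Theorem 31.** *For a pure theory $\mathcal T$ with inversion, the following are equivalent:*

1. *$\mathcal T$ is normalising.*
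2. *All presentations of $\mathcal T$ are equivalent to $\mathcal T$.*
3. *Some Curry presentation of $\mathcal T$ is equivalent to $\mathcal T$.*
4. *Terms of the same type with βη-equal erasures are convertible.*
5. *Erasure is faithful.*

*Proof.* (1) implies (2) by Theorem 17, and implies (4) by Lemma 16. The implications (2) ⇒ (3) ⇒ (5) and (4) ⇒ (5) are immediate. Finally, (5) implies (1) by Proposition 30. ∎

**Corollary 32.** *For Type : Type, untyped βη-conversion derives strictly more typing judgements than judgemental βη-conversion.*

*Proof.* Take $I=\{0\}$. Girard's paradox gives a typable term without a normal form [13]. It remains typable with judgemental conversion, since typed and untyped β-conversion agree in every pure type system [19].

Take $u_0,u_1$ as in Proposition 30, and extend the context by $P:o\to U_0$ and $p:P\,u_0$. With judgemental conversion, $p:P\,u_1$ would require $P\,u_0=P\,u_1$, which Lemma 26 excludes. With untyped conversion it is derivable. This holds even if conversion is taken on Church terms, because $\lambda x{:}A.(\lambda x{:}B.b)\,x$ reduces to both $\lambda x{:}A.b$ and $\lambda x{:}B.b$. ∎

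**Corollary 33.** *Make $U_0$ impredicative in $\mathcal T_{\rm PTS}$, by adding all pairs $(m,0)$ to $\mathcal R$. If Zermelo set theory is consistent, it does not prove that erasure is faithful for this theory.*

*Proof.* Miquel [17] proves that the pure type system $\lambda Z$, a subsystem of the calculus of constructions with universes, is equiconsistent with Zermelo set theory. By [19], its typable terms are typable in our theory. By Proposition 30, faithfulness implies that $\lambda Z$ is normalising, and hence consistent. All these arguments are syntactic and can be carried out in Zermelo set theory. Gödel's second incompleteness theorem concludes. ∎

## 8 Conclusion and Future Work

The algebraic presentation of type theory with cumulative universes is equivalent to a syntax with unannotated abstractions, contravariant subtyping and untyped conversion. Given inversion, subtyping of products needs nothing further. For pure theories, erasing domains needs exactly normalisation. For the predicative hierarchy this is available in PRA, whereas one impredicative universe takes it beyond Zermelo set theory.

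We have not treated subtyping through inductive types, which requires functor laws [15], nor the internal universe levels of [7]. Theorems 23 and 31 also concern pure theories only. In particular, we do not know whether PRA proves faithfulness of erasure from inversion once natural numbers with large elimination are added.
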